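\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\cen}{\operatorname{cen}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}

\title{Finite generation of non-uniform lattices\\ in right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct finitely generated non-uniform lattices in the automorphism groups of sufficiently thick Bourdon buildings. This disproves a conjecture of Farb, Hruska and Thomas. More generally, a sufficiently thick regular right-angled building carries such a lattice if and only if its Coxeter group has one end. In dimensions $3$ and $4$ we obtain finitely presented non-uniform lattices on right-angled hyperbolic buildings. Our method is to lift an arithmetic lattice from a product of trees.
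\end{abstract}

\section{Introduction}

A non-uniform lattice in the automorphism group of a locally finite regular tree is never finitely generated; see H.~Bass and A.~Lubotzky \cite{BL}. B.~Farb, G.~C.~Hruska and A.~Thomas conjectured that the same holds for every right-angled hyperbolic building \cite[Conjecture 33]{FHT}. The purpose of this article is to disprove that conjecture, and to determine, when the thickness is large, exactly which right-angled buildings carry a finitely generated non-uniform lattice.

The basic example is the Bourdon building $I_{p,q}$, where $p\ge5$ and $q\ge3$ (see \cite{Bou}). It is the simply connected complex of regular right-angled hyperbolic $p$-gons whose vertex links are complete bipartite graphs $K_{q,q}$. F.~Haglund and F.~Paulin proved in \cite{HP} that its group of type-preserving automorphisms is non-discrete and simple.

\begin{theo}\label{th:bourdon}
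Let $p\ge 5$ and $q\ge 3$.
\begin{enumerate}
\item If $q\ge\min\{2^{p-2}p,\;p^{141}\}$, or if $p=5$ and $q\ge20$, then $\Aut(I_{p,q})$ contains a finitely generated non-uniform lattice.
\item If $p>6q$, then every finitely generated lattice in $\Aut(I_{p,q})$ is uniform.
\end{enumerate}
\end{theo}

The second assertion is a short consequence of a theorem of E.~Mart\'{\i}nez-Pedroza and D.~Wise \cite{MW}. It shows that the first needs a condition on the thickness. We do not decide the cases between the two bounds, and the exponent $141$ is not optimised.

The closest earlier result on the conjecture supports it: A.~Thomas and K.~Wortman \cite{TW} proved that a non-uniform lattice on a regular right-angled building is not finitely generated if it has a strict fundamental domain. Many non-uniform lattices on these buildings were obtained from tree lattices by Thomas \cite{Tho}. Finitely generated ones were known on products of trees, which are not hyperbolic, and on certain hyperbolic Kac--Moody buildings, which are not right-angled (see \cite{FHT}).

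Now let $L$ be a finite simplicial graph with vertex set $I$, and let $\mathbf q=(q_i)_{i\in I}$ be a family of integers at least $2$. Let $X(L,\mathbf q)$ be the right-angled building whose $i$-panels have $q_i$ chambers, and in which two types commute when they are adjacent in $L$. Thus $I_{p,q}$ corresponds to a cycle of length $p$. A \emph{clique} is a possibly empty set $\sigma$ of pairwise adjacent vertices. We write $L-\sigma$ for the flag complex spanned by $I\setminus\sigma$.

\begin{theo}\label{th:fg}
Suppose that $q_i\ge |I|\,2^{|I|}$ for all $i$. Then $\Aut X(L,\mathbf q)$ contains a finitely generated non-uniform lattice if and only if $L-\sigma$ is non-empty and connected for every clique $\sigma$. The condition is necessary whatever the thickness.
\end{theo}

This condition says that the right-angled Coxeter group of $L$ has one end. The higher connectivity of the complexes $L-\sigma$ governs its connectivity at infinity (see \cite{DM}), and it gives higher finiteness properties of our lattices.

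\begin{theo}\label{th:Fm}
Let $m\ge1$. Suppose that $q_i\ge |I|\,2^{|I|}$ for all $i$, and that $L-\sigma$ is $(m-1)$-connected for every clique $\sigma$. Then $\Aut X(L,\mathbf q)$ contains a non-uniform lattice of type $F_m$.
\end{theo}

G.~Gandini \cite{Gan} proved that a non-uniform lattice on a locally finite contractible complex of dimension $d$ is never of type $FP_d$. Right-angled hyperbolic buildings attain this bound.

\begin{coro}\label{co:polytope}
Let $P$ be a compact right-angled polytope in $\mathbb H^d$, with $d\ge2$. Every sufficiently thick regular building with chamber $P$ carries a non-uniform lattice of type $F_{d-1}$ which is not of type $FP_d$.
\end{coro}

For the right-angled dodecahedron the lattice is finitely presented. For the right-angled $120$-cell it is of type $F_3$.

As in \cite{HP}, we view such a complex as a space with walls. Haglund and Paulin observe that the sides of walls which do not cross can be permuted independently. This is their extension of Tits' property (P), and they use it to produce commutators. Somewhat similarly, we let an arithmetic group act differently at each wall. To every wall of type $i$ we attach a vertex of a tree $T_i$, and we distribute the sides of the wall over the star of that vertex. Compatibility has to be checked only where two walls cross. A non-uniform lattice of $\prod_i T_i$ then lifts to the building (Section \ref{s:local}), together with a height function measuring depth in its cusp (Section \ref{s:trees}).

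The main point is the choice of the distribution (Section \ref{s:switch}). We arrange that a chamber of large height can be lowered across all its walls, except for a family of pairwise crossing ones. The sublevel sets of the height are then as connected as the complexes $L-\sigma$ (Section \ref{s:finite}). This last step is a Morse argument in the style of Bestvina and Brady \cite{BB}. The use of finitely many auxiliary states to control descending links is inspired by Jankiewicz, Norin and Wise \cite{JNW}. The theorems above are deduced in Section \ref{s:appl}.

\section{Reminders on right-angled buildings}

We refer to \cite{Dav} for buildings and their realisations, to \cite{Gre} for graph products, and to \cite{BL} for lattices.

\subsection{Various definitions}

Fix $L$ and $\mathbf q$, and let $d$ be the largest size of a clique. Put $\Gamma_i=\ZZ/q_i\ZZ$. The \emph{graph product} $\Gamma$ is the quotient of the free product of the $\Gamma_i$ obtained by making $\Gamma_i$ and $\Gamma_j$ commute whenever $i$ and $j$ are adjacent. For $J\subset I$, let $\Gamma_J$ be the subgroup generated by the $\Gamma_i$ with $i\in J$. If $\sigma$ is a clique, then $\Gamma_\sigma=\prod_{i\in\sigma}\Gamma_i$.

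The set of \emph{chambers} of $X=X(L,\mathbf q)$ is $\Gamma$; we denote it by $X$ as well. A \emph{residue} of type $J$ is a coset $c\Gamma_J$. It is an \emph{$i$-panel} if $J=\{i\}$, and it is \emph{spherical} if $J$ is a clique. A function from a spherical residue $c\Gamma_\sigma$ to an abelian group is \emph{additive} if it has the form
\[
c\prod_{i\in\sigma}s_i\longmapsto f_0+\sum_{i\in\sigma}f_i(s_i)\qquad(s_i\in\Gamma_i).
\]
This does not depend on the choice of $c$ in the residue.

An \emph{automorphism} of $X$ is a permutation of the chambers which permutes the $i$-panels for each $i$. With the topology of pointwise convergence, $G=\Aut X$ is locally compact. It is transitive on chambers, with compact open stabilisers.

The \emph{realisation} $|X|$ is the order complex of the set of spherical residues, ordered by inclusion. It is locally finite, contractible and of dimension $d$. The residues containing a chamber $c$ span a cone $\overline c$ with apex $\{c\}$, and these cones cover $|X|$.

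When $L$ is a $p$-cycle and all $q_i$ equal $q$, the complex $|X|$ is the barycentric subdivision of $I_{p,q}$. The group $G$ is then open and of finite index in the group of all automorphisms of the polygonal complex. So Theorem \ref{th:bourdon} does not depend on which of the two groups is meant.

\subsection{Walls}

A \emph{wall} of type $i$ is a residue whose type consists of $i$ and its neighbours in $L$. Walls of different types are regarded as different. Let $H_i(c)$ be the wall of type $i$ containing the chamber $c$.

For each wall $H$ of type $i$, define $\omega_H\colon X\to\Gamma_i$ as follows. Write $c$ as a product $s_1\cdots s_k$ of elements of the groups $\Gamma_j$. Then $\omega_H(c)$ is the sum of those $s_l\in\Gamma_i$ for which $H_i(s_1\cdots s_{l-1})=H$. This is unchanged by the defining relations of $\Gamma$, because $H_i(cs)=H_i(c)$ if $s\in\Gamma_j$ and $j$ is equal or adjacent to $i$. The fibres of $\omega_H$ are the $q_i$ sides of $H$, called \emph{wings} in \cite{Cap}.

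For each $c$, only finitely many $\omega_H(c)$ are non-zero. Moreover, distinct chambers $c,c'$ are separated by some $\omega_H$. Indeed, the gallery from $c$ to $c'$ given by a reduced word crosses no wall twice. Otherwise two syllables of the same type $i$ would enclose a reduced word in the types equal or adjacent to $i$, and they could be merged. Thus the wings make $X$ a space with walls in the sense of \cite{HP}. We use this in the following form.

\begin{lemm}\label{le:nu}
There is an injective function $\nu\colon X\to\NN$ which is additive on every spherical residue.
\end{lemm}

\begin{proof}
Enumerate the walls as $H^0,H^1,\dots$, and put $Q=\max_i q_i$. Regard $\omega_H(c)$ as an integer between $0$ and $Q-1$, and set $\nu(c)=\sum_k\omega_{H^k}(c)\,Q^k$. This sum is finite, and $\nu$ is injective. On a spherical residue $c\Gamma_\sigma$, the only non-constant functions $\omega_H$ are those with $H=H_i(c)$ for some $i\in\sigma$. Such a function depends only on the coordinate in $\Gamma_i$.
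\end{proof}

\subsection{Lattices}

A subgroup $\Lambda$ of $G$ is discrete if and only if its chamber stabilisers $\Lambda_c$ are finite. It is then a lattice if and only if
\[
\sum_{c\in\Lambda\backslash X}\frac1{|\Lambda_c|}<\infty,
\]
and it is uniform if and only if $\Lambda\backslash X$ is finite.

The next proposition is a standard use of recurrence. It is needed only for the negative parts of our theorems.

\begin{prop}\label{pr:rec}
Let $G$ act on a connected Gromov hyperbolic graph $\mathcal T$, with open vertex stabilisers, finitely many orbits of vertices and a loxodromic element $\gamma$. Let $\Lambda$ be a lattice in $G$, and let $Z$ be a non-empty $\Lambda$-invariant quasiconvex set of vertices. Then the distance to $Z$ is bounded on $\mathcal T$.
\end{prop}

\begin{proof}
Fix a vertex $v$. The function $f(g\Lambda)=\operatorname{dist}(v,gZ)$ is locally constant on $G/\Lambda$. By Poincar\'e recurrence, for almost every $g\Lambda$ we have $\operatorname{dist}(\gamma^kv,gZ)=f(g\Lambda)$ for arbitrarily large positive $k$ and arbitrarily large negative $k$.

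For such a coset, choose points of $gZ$ at distance $f(g\Lambda)$ from $\gamma^kv$ and from $\gamma^{-l}v$, with $k$ and $l$ large. Since $k\mapsto\gamma^kv$ is a quasigeodesic, a geodesic joining these two points passes within a distance of $v$ which depends only on $\mathcal T$, $\gamma$ and $v$. By quasiconvexity, $f$ is essentially bounded. Non-empty open subsets of $G/\Lambda$ have positive measure, so $f$ is bounded. Hence the distance to $Z$ is bounded on $Gv$, and there are only finitely many such orbits.
\end{proof}

\section{Local buildings}\label{s:local}

\begin{defi}
A \emph{local building} is a non-empty right $\Gamma$-set $Y$ on which $\Gamma_\sigma$ acts freely for every clique $\sigma$. Its \emph{$i$-panels} are the orbits of $\Gamma_i$. An \emph{automorphism} of $Y$ is a permutation which permutes the $i$-panels for each $i$.
\end{defi}

An automorphism is not required to commute with $\Gamma$. Fix $y_0\in Y$ and define $\varphi\colon X\to Y$ by $\varphi(c)=y_0c$. This map sends each $i$-panel bijectively onto an $i$-panel, and it is injective on spherical residues.

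The following lemma lifts automorphisms from $Y$ to $X$. An automorphism of $Y$ prescribes how to permute the sides of each wall of $X$, and these prescriptions have to be compared only at crossings. It is an instance of the covering theory of chamber systems of Tits \cite{Tit}.

\begin{lemm}\label{le:lift}
Let $g$ be an automorphism of $Y$, and let $c,c'$ be chambers with $g\varphi(c)=\varphi(c')$. There is a unique $\theta\in G$ such that $\theta(c)=c'$ and $\varphi\theta=g\varphi$.
\end{lemm}

\begin{proof}
Let $\mathcal Z$ be the set of pairs of chambers $(a,a')$ with $g\varphi(a)=\varphi(a')$. For $(a,a')\in\mathcal Z$ and $s\in\Gamma_i$, there is a unique chamber $a''$ in the $i$-panel of $a'$ with $\varphi(a'')=g\varphi(as)$. Setting $(a,a')\cdot s=(as,a'')$ defines a right action of $\Gamma_i$ on $\mathcal Z$.

Let $i,j$ be adjacent, $s\in\Gamma_i$ and $s'\in\Gamma_j$. The pairs $((a,a')\cdot s)\cdot s'$ and $((a,a')\cdot s')\cdot s$ have the same first entry. Their second entries lie in $a'\Gamma_{\{i,j\}}$ and have the same image under $\varphi$, so they are equal. Hence $\Gamma$ acts on $\mathcal Z$.

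For $\gamma\in\Gamma$, let $\theta(c\gamma)$ be the second entry of $(c,c')\cdot\gamma$. Then $\theta$ maps $i$-panels into $i$-panels, $\theta(c)=c'$ and $\varphi\theta=g\varphi$. Any map with these three properties satisfies $(a,\theta(a))\cdot s=(as,\theta(as))$, which proves uniqueness. The same construction applied to $g^{-1}$, $c'$ and $c$ gives a map which, by uniqueness, is inverse to $\theta$.
\end{proof}

\begin{prop}\label{pr:lattice}
Let $\Delta$ act on $Y$ by automorphisms, with finite stabilisers and with $\sum_{y\in\Delta\backslash Y}1/|\Delta_y|<\infty$. Then
\[
\Lambda=\{\theta\in G:\ \varphi\theta=g\varphi\text{ for some }g\in\Delta\}
\]
is a lattice in $G$. Two chambers lie in the same $\Lambda$-orbit if and only if their images under $\varphi$ lie in the same $\Delta$-orbit.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{le:lift}. Let $\widetilde\Lambda$ be the group of pairs $(\theta,g)\in G\times\Delta$ with $\varphi\theta=g\varphi$, acting on $X$ through the first factor. By the same lemma, $(\theta,g)\mapsto g$ is an isomorphism from $\widetilde\Lambda_c$ to $\Delta_{\varphi(c)}$. So the kernel $K_0$ of $\widetilde\Lambda\to\Lambda$ is finite, and $|\Lambda_c|=|\Delta_{\varphi(c)}|/|K_0|$. Since $\Lambda\backslash X$ injects into $\Delta\backslash Y$, the covolume of $\Lambda$ is finite.
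\end{proof}

\section{An arithmetic lattice in a product of trees}\label{s:trees}

The material of this section is classical; see Serre \cite[Chapter II]{Ser} and Stuhler \cite{Stu}. We prove the statements that we need.

Let $r$ be a prime power with $r+1\ge|I|$, and let $\mathbb K=\FF_r(t)$. Choose distinct rational points $(z_i)_{i\in I}$ of the projective line over $\FF_r$. Let $R\subset\mathbb K$ be the ring of functions which are regular away from these points, and put
\[
\Delta=\mathrm{GL}_2(R)/R^\times .
\]
Let $T_i$ be the $(r+1)$-regular Bruhat--Tits tree at $z_i$. Its vertex set $V_i$ consists of the homothety classes of $\cO_{z_i}$-lattices in $\mathbb K^2$. The group $\Delta$ acts on each $T_i$, and hence on $V=\prod_iV_i$. The \emph{star} of a vertex is the set formed by that vertex and its neighbours.

Let $x\in V$, and choose lattices $M_i$ representing the $x_i$. They define a vector bundle $E\subset\mathbb K^2$ on the projective line, with stalk $M_i$ at $z_i$ and stalk $\cO_z^2$ at every other closed point $z$. Other representatives change $E$ by tensoring with a line bundle. By the Birkhoff--Grothendieck theorem, $E\cong\cO(a)\oplus\cO(b)$ for unique integers $a\ge b$. We put
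\[
\rho(x)=a-b .
\]

\begin{lemm}\label{le:rho}
\begin{enumerate}
\item The non-empty level sets of $\rho$ are the orbits of $\Delta$. The stabiliser $\Delta_x$ is finite, of order at least $r^{\rho(x)}$.
\item Suppose that $\rho(x)\ge1$. For each $i$ there is a function $\varepsilon_i$ on the star of $x_i$, equal to $0$ at $x_i$, to $+1$ at one neighbour and to $-1$ at the other $r$ neighbours, with the following property. If each $x'_i$ lies in the star of $x_i$, and $x'_i\neq x_i$ for at most $\rho(x)$ indices, then
\[
\rho(x')=\rho(x)+\sum_i\varepsilon_i(x'_i).
\]
\item Moving one coordinate of $x$ along an edge changes $\rho$ by exactly $1$. In each coordinate some such move increases $\rho$, and, if $\rho(x)\ge1$, some such move decreases it.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The function $\rho$ is invariant. If $\rho(x)=\rho(x')$, then after rescaling one of the lattices we may assume that the bundles $E$ and $E'$ are isomorphic. An isomorphism is an element of $\mathrm{GL}_2(\mathbb K)$ which preserves the stalks away from the $z_i$. It therefore lies in $\mathrm{GL}_2(R)$, and it carries $x$ to $x'$.

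If $g\in\mathrm{GL}_2(R)$ fixes $x$, then $gE=E(D)$ for a divisor $D$ supported on the $z_i$. Since $gE\cong E$, this divisor has degree zero, so it is the divisor of an element of $R^\times$. Thus $\Delta_x\cong\Aut(E)/\FF_r^\times$. This group is $\mathrm{PGL}_2(\FF_r)$ if $\rho(x)=0$, and it has order $(r-1)r^{\rho(x)+1}$ otherwise.

(2) Write $E=E^+\oplus E^-$, with summands of degrees $a>b$. The neighbours of $x_i$ correspond to the lines in the fibre of $E$ at $z_i$. Let $\varepsilon_i$ be $+1$ at the fibre of $E^+$ and $-1$ at the other lines.

Let $J$ be the set of indices with $x'_i\ne x_i$, and let $\ell_i$ be the corresponding lines. Split $J$ as $J^+\sqcup J^-$ according to the sign of $\varepsilon_i(x'_i)$. The point $x'$ is represented by the sheaf $E'$ of sections of $E$ whose value at $z_i$ lies in $\ell_i$ for all $i\in J$. It has degree $a+b-|J|$. The subbundle $E^+\cap E'$ of $E'$ has degree $a-|J^-|$, so the quotient has degree $b-|J^+|$. The difference of these two degrees is $\rho(x)+|J^+|-|J^-|$, which is non-negative. Since $H^1(\cO(k))=0$ for $k\ge0$, the extension splits, and this difference equals $\rho(x')$.

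(3) If $\rho(x)\ge1$, apply (2). If $\rho(x)=0$, a move to $x'$ changes the parity of the degree, so $\rho(x')\ge1$. Applying (2) at $x'$ then gives $\rho(x')=1$.
\end{proof}

\section{The local building of a switchboard}\label{s:switch}

\subsection{Switchboards}

\begin{defi}
A \emph{switchboard} for $L$ consists of a finite set $\Theta$ of \emph{switches} and, for each $i\in I$, a subset $B_i\subset\Theta$ and a function $\alpha_i\colon B_i\to\FF_2$, such that:
\begin{itemize}
\item[(S1)] if $i$ and $j$ are adjacent, then $B_i\cap B_j=\emptyset$;
\item[(S2)] if $i$ and $j$ are distinct and not adjacent, then $\alpha_i$ and $\alpha_j$ differ at some point of $B_i\cap B_j$.
\end{itemize}
\end{defi}

\begin{lemm}\label{le:switch}
\begin{enumerate}
\item Every $L$ has a switchboard in which $|B_i|$ is the number of vertices other than $i$ which are not adjacent to $i$.
\item A cycle of length $p\ge5$ has a switchboard with $|\Theta|=\lceil200\ln p\rceil$.
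\end{enumerate}
\end{lemm}

\begin{proof}
(1) Order $I$. Let $\Theta$ be the set of pairs of distinct non-adjacent vertices, and let $B_i$ consist of the pairs containing $i$. Put $\alpha_i(\{i,j\})=1$ if $i<j$, and $\alpha_i(\{i,j\})=0$ otherwise.

(2) For each switch $\vartheta$, select each vertex with probability $1/3$. Put $\vartheta$ in $B_i$ if $i$ is selected and its two neighbours are not, and then choose $\alpha_i(\vartheta)$ uniformly. All choices are independent. Condition (S1) always holds. A given switch witnesses (S2) for a given pair with probability at least $\frac12(\frac13)^2(\frac23)^4>\frac1{100}$. So (S2) fails with probability at most $\binom p2e^{-|\Theta|/100}<1$.
\end{proof}

\subsection{Construction of the local building}

Fix a switchboard, take $r$ as in Section \ref{s:trees}, and suppose that
\begin{equation}\label{eq:q}
e_i:=q_i-2^{|B_i|}(r+1)\ge0\qquad\text{for all }i\in I .
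\end{equation}
Let $D_i$ be the set of oriented edges of $T_i$. The set of \emph{states} of type $i$ is
\[
\Sigma_i=\bigl(\FF_2^{B_i}\times D_i\bigr)\ \sqcup\ \bigl(\{1,\dots,e_i\}\times V_i\bigr).
\]
The second part serves only to adjust the thickness. Each state $\xi\in\Sigma_i$ has a \emph{position} $\pos(\xi)\in V_i$ and a \emph{signal} $\beta(\xi)\in\FF_2^\Theta$, defined as follows.
\begin{itemize}
\item If $\xi=(b,e)\in\FF_2^{B_i}\times D_i$, then $\pos(\xi)$ is the origin of $e$, and $\beta(\xi)$ is $b$ extended by zero.
\item If $\xi=(k,v)\in\{1,\dots,e_i\}\times V_i$, then $\pos(\xi)=v$ and $\beta(\xi)=0$.
\end{itemize}

For $u\in\FF_2^{B_i}$, define $\cen^u_i\colon\Sigma_i\to V_i$ by
\[
\cen_i^u(\xi)=
\begin{cases}
\text{the terminal vertex of }e&\text{if }\xi=(b,e)\text{ and }b+u=\alpha_i,\\
\pos(\xi)&\text{otherwise.}
\end{cases}
\]
The fibre of $\cen_i^u$ over a vertex $v$ consists of $r+1$ states positioned one at each neighbour of $v$, together with $(2^{|B_i|}-1)(r+1)+e_i$ states positioned at $v$. It therefore has exactly $q_i$ elements. For each $i$ and $u$, choose a free right action of $\Gamma_i$ on $\Sigma_i$ whose orbits are these fibres. No compatibility between these choices is required.

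Put $Y=\prod_{i\in I}\Sigma_i$. For $y\in Y$, let $\pos(y)=(\pos(y_i))_i\in V$, and let
\[
u_i(y)=\sum_{j\ne i}\beta(y_j)\big|_{B_i}.
\]
Let $\Gamma_i$ act on $Y$ by changing only the coordinate $y_i$, through the action chosen for $u=u_i(y)$. This is an action because $u_i(y)$ does not involve $y_i$. Thus the $\Gamma_i$-orbit of $y$ is obtained by varying $y_i$ while keeping fixed the \emph{$i$-centre}
\[
\cen_i(y)=\cen_i^{u_i(y)}(y_i).
\]
The group $\Delta$ acts on each $\Sigma_i$ through its action on $T_i$, leaving the entries $b$ and $k$ unchanged. It acts diagonally on $Y$.

\begin{lemm}\label{le:Y}
The set $Y$ is a local building, on which $\Delta$ acts by automorphisms, with finite stabilisers and with $\sum_{y\in\Delta\backslash Y}1/|\Delta_y|<\infty$. If $\sigma$ is a clique and $s_i\in\Gamma_i$ for $i\in\sigma$, then $y\prod_{i\in\sigma}s_i$ has the same $i$-th coordinate as $ys_i$ for each $i\in\sigma$, and its other coordinates are those of $y$.
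\end{lemm}

\begin{proof}
If $j$ is adjacent to $i$, then $u_i(y)$ does not depend on $y_j$, by (S1). So the action of $\Gamma_j$ changes neither $y_i$ nor $u_i(y)$. It follows that $\Gamma_i$ and $\Gamma_j$ commute on $Y$, which gives an action of $\Gamma$. It also gives the last assertion, and hence the freeness of the action of $\Gamma_\sigma$.

The group $\Delta$ preserves signals and commutes with the maps $\cen_i^u$, so it permutes the $i$-panels. The map $\pos\colon Y\to V$ is equivariant, and each of its fibres has $\prod_iq_i$ elements. By Lemma \ref{le:rho}(1), the stabilisers are finite and
\[
\sum_{y\in\Delta\backslash Y}\frac1{|\Delta_y|}
=\Bigl(\prod_iq_i\Bigr)\sum_{x\in\Delta\backslash V}\frac1{|\Delta_x|}
\le\Bigl(\prod_iq_i\Bigr)\sum_{k\ge0}r^{-k}<\infty.\qedhere
\]
\end{proof}

Let $\mu(y)$ be the set of types $i$ such that $\cen_i(y)\ne\pos(y_i)$. The next lemma is the reason for introducing switches.

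\begin{lemm}\label{le:key}
For every $y\in Y$, the set $\mu(y)$ is a clique. If $i\notin\mu(y)$, then every point of $V$ obtained by moving the $i$-th coordinate of $\pos(y)$ along an edge is the position of an element of the $i$-panel of $y$.
\end{lemm}

\begin{proof}
If $i\in\mu(y)$, then the total signal $\sum_j\beta(y_j)$ restricts to $\alpha_i$ on $B_i$. By (S2), this cannot hold for two distinct non-adjacent types. If $i\notin\mu(y)$, then $\pos(y_i)$ is the $i$-centre of $y$. The fibre of $\cen_i^{u_i(y)}$ over this vertex contains a state positioned at each of its neighbours.
\end{proof}

\subsection{The lattice and its height function}

\begin{defi}
Let $\Lambda$ be a discrete subgroup of $G$. An \emph{admissible height} for $\Lambda$ is a $\Lambda$-invariant function $h\colon X\to\NN$ such that, for some $t_0$:
\begin{itemize}
\item[(H0)] for each $t$, the set $\{h\le t\}$ is a finite union of $\Lambda$-orbits;
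\item[(H1)] if $h(c)>t_0$, then $h$ is additive on every spherical residue containing $c$;
\item[(H2)] if $h(c)>t_0$, then the types $i$ for which the $i$-panel of $c$ contains no chamber of smaller height form a clique.
\end{itemize}
\end{defi}

\begin{prop}\label{pr:height}
Suppose that $L$ is not complete and that \eqref{eq:q} holds for some switchboard and some prime power $r\ge|I|-1$. Then $G$ contains a non-uniform lattice with an admissible height.
\end{prop}

\begin{proof}
Let $\Lambda$ be the lattice given by Lemma \ref{le:Y} and Proposition \ref{pr:lattice}. Put
\[
h=\rho\circ\pos\circ\varphi,\qquad t_0=2d .
\]
The function $h$ is $\Lambda$-invariant. For each $t$, the set $\{\rho\circ\pos\le t\}$ is a finite union of $\Delta$-orbits in $Y$, by Lemma \ref{le:rho}(1). The last assertion of Proposition \ref{pr:lattice} then gives (H0).

Let $c$ be a chamber and $y=\varphi(c)$. By Lemmas \ref{le:key} and \ref{le:rho}(3), for each $i\notin\mu(y)$ the $i$-panel of $c$ contains a chamber of height $h(c)+1$. It also contains one of height $h(c)-1$ if $h(c)\ge1$. Since $\mu(y)$ is a clique, the second fact gives (H2). Since $L$ is not complete, some type lies outside $\mu(y)$, and the first fact shows that $h$ is unbounded. So $\Lambda$ is not uniform.

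Finally, suppose that $h(c)>2d$, and let $\sigma$ be a clique. Define $x\in V$ by $x_i=\cen_i(y)$ for $i\in\sigma$ and $x_i=\pos(y_i)$ otherwise. It is obtained from $\pos(y)$ by at most $d$ moves, so $\rho(x)>d$. Let $c'=c\prod_{i\in\sigma}s_i$ and $x'=\pos(\varphi(c'))$. By Lemma \ref{le:Y}, $x'_i=x_i$ for $i\notin\sigma$. For $i\in\sigma$, the vertex $x'_i$ depends only on $s_i$ and lies in the star of $x_i$. Lemma \ref{le:rho}(2) gives
\[
h(c')=\rho(x)+\sum_{i\in\sigma}\varepsilon_i(x'_i),
\]
which proves (H1).
\end{proof}

\section{Finiteness properties of groups with an admissible height}\label{s:finite}

\begin{theo}\label{th:morse}
Let $m\ge1$, and suppose that $L-\tau$ is $(m-1)$-connected for every clique $\tau$. Then every discrete subgroup $\Lambda$ of $G$ with an admissible height is of type $F_m$.
\end{theo}

\begin{proof}
Let $h$ and $t_0$ be as in the definition, and let $\nu$ be as in Lemma \ref{le:nu}. Order the chambers by the lexicographic order on the pairs $(h(c),\nu(c))$. This is a well-ordering. It need not be $\Lambda$-invariant, but the sublevel sets of $h$ are initial segments. Let $Z_{<c}$ be the union of the cones $\overline{c'}$ with $c'$ earlier than $c$.

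\begin{lemm}\label{le:link}
If $h(c)>t_0$, then $\overline c\cap Z_{<c}$ is homotopy equivalent to $L-\tau$ for some clique $\tau$.
\end{lemm}

\begin{proof}
Let $\tau$ be the set of types $i$ such that $c$ is the first chamber of its $i$-panel. By (H2), $\tau$ is contained in a clique, so it is a clique.

Let $\sigma$ be a clique. By (H1) and Lemma \ref{le:nu}, the function $(h,\nu)$ is additive on $c\Gamma_\sigma$, with values in the lexicographically ordered group $\ZZ^2$. A sum of functions of separate coordinates is minimal exactly when each term is minimal. Hence $c$ is the first chamber of $c\Gamma_\sigma$ if and only if $\sigma\subset\tau$.

A simplex of $\overline c$ is a chain of spherical residues containing $c$. It lies in $Z_{<c}$ if and only if its smallest term contains an earlier chamber. So $\overline c\cap Z_{<c}$ is the order complex of the set of cliques not contained in $\tau$. The map $\sigma\mapsto\sigma\setminus\tau$ preserves inclusion, sends each $\sigma$ to a subset of itself, and retracts this poset onto the poset of non-empty cliques disjoint from $\tau$. It therefore induces a homotopy equivalence with $L-\tau$.
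\end{proof}

Fix $t\ge t_0$ such that $\{h\le t\}$ is non-empty, and let $Z_t$ be the union of the cones $\overline c$ with $h(c)\le t$. The complex $|X|$ is obtained from $Z_t$ by attaching the remaining cones in order. By Lemma \ref{le:link}, each of them is a contractible complex attached along an $(m-1)$-connected subcomplex. Thus each pair $(Z_{<c}\cup\overline c,\,Z_{<c})$ with $h(c)>t$ is $m$-connected. By transfinite induction, using compactness of discs at limit stages, the pair $(|X|,Z_t)$ is $m$-connected. Since $|X|$ is contractible, $Z_t$ is $(m-1)$-connected.

The group $\Lambda$ preserves $Z_t$. By (H0) it has finitely many orbits of simplices there. Their stabilisers are finite, because spherical residues and chamber stabilisers are finite. A group acting on an $(m-1)$-connected complex with finite stabilisers and finitely many orbits of cells is of type $F_m$ (see \cite{Bro}).
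\end{proof}

\section{Applications}\label{s:appl}

If $|I|\ge2$, there is a power $r\ge2$ of $2$ with $|I|\le r+1\le2|I|$. We use this value unless another is specified.

\begin{proof}[Proof of Theorem \ref{th:Fm}]
The hypothesis implies that $L$ is not complete. The switchboard of Lemma \ref{le:switch}(1) satisfies $2^{|B_i|}(r+1)\le|I|\,2^{|I|}$, so \eqref{eq:q} holds. Apply Proposition \ref{pr:height} and Theorem \ref{th:morse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fg}]
Sufficiency is the case $m=1$ of Theorem \ref{th:Fm}. For necessity, note first that if $L$ is complete then $X$ is finite, and every lattice is uniform.

Suppose that $L-\sigma$ is disconnected for some clique $\sigma$. Write $I\setminus\sigma=J_1\sqcup J_2$, with both parts non-empty and no edge between them. Then
\[
\Gamma=\Gamma_{\sigma\cup J_1}*_{\Gamma_\sigma}\Gamma_{\sigma\cup J_2}.
\]
The Bass--Serre tree $\mathcal T$ has as vertices the residues of types $\sigma\cup J_1$ and $\sigma\cup J_2$, and as edges the residues of type $\sigma$. It has no leaves. The group $G$ acts on it with open stabilisers and two orbits of vertices, and $\Gamma$ contains loxodromic elements.

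Let $\Lambda$ be a finitely generated lattice. Take a finite subtree containing a vertex and its images under a finite generating set. The union $Z$ of its $\Lambda$-translates is a subtree with finitely many orbits of edges. By Proposition \ref{pr:rec}, the distance to $Z$ is bounded. Since $\mathcal T$ has no leaves, $Z=\mathcal T$. So $\Lambda$ has finitely many orbits of residues of type $\sigma$. These residues are finite and cover $X$, and hence $\Lambda$ is uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:polytope}]
Let $L$ be the adjacency graph of the facets of $P$. Its flag complex is the boundary of the dual simplicial polytope. This is a $(d-1)$-sphere, so it is $(d-2)$-connected.

If $\sigma$ is a non-empty clique, then $L-\sigma$ is a deformation retract of the complement of the closed simplex $\sigma$. Under radial projection, this simplex becomes a convex subset of an open hemisphere. Its complement is star-shaped about the antipode of any of its points, and so is contractible. Theorem \ref{th:Fm} gives a non-uniform lattice of type $F_{d-1}$. It is not of type $FP_d$, by the theorem of Gandini \cite{Gan} recalled in the introduction.
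\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bourdon}]
(1) Removing a clique from a $p$-cycle leaves the cycle or a path. By Proposition \ref{pr:height} and Theorem \ref{th:morse}, it suffices to check \eqref{eq:q}.

The switchboard of Lemma \ref{le:switch}(1) has $|B_i|=p-3$, so $q\ge2^{p-2}p$ suffices. For $p=5$ we may take $r=4$, and then $q\ge20$ suffices. The switchboard of Lemma \ref{le:switch}(2) satisfies
\[
2^{|B_i|}(r+1)\le2p^{139}\cdot2p\le p^{141}.
\]

(2) We use the following theorem of \cite{MW}. Let $W$ be a simply connected $C'(\lambda)$ complex whose $2$-cells have boundaries of bounded length, and in which each edge lies in at most $M$ $2$-cells. If $6\lambda M<1$, then every finitely generated group of automorphisms of $W$ acts cocompactly on a quasi-isometrically embedded subcomplex.

The pieces of $I_{p,q}$ have length at most one, so it is $C'(\lambda)$ for every $\lambda>1/p$, and we may take $M=q$. The theorem therefore applies when $p>6q$. A finitely generated lattice then acts cocompactly on a quasiconvex subcomplex $Z$. Apply Proposition \ref{pr:rec} to the $1$-skeleton of $I_{p,q}$, which is hyperbolic. It shows that every point lies within a bounded distance of $Z$. Since $I_{p,q}$ is locally finite, the lattice is uniform.
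\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H.~Bass, A.~Lubotzky, \emph{Tree lattices}, Progr. Math. 176, Birkh\"auser (2001).

\bibitem{BB} M.~Bestvina, N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997) 445--470.

\bibitem{Bou} M.~Bourdon, \emph{Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow}, Geom. Funct. Anal. 7 (1997) 245--268.

\bibitem{Bro} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987) 45--75.

\bibitem{Cap} P.-E.~Caprace, \emph{Automorphism groups of right-angled buildings: simplicity and local splittings}, Fund. Math. 224 (2014) 17--51.

\bibitem{Dav} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press (2008).

\bibitem{DM} M.~W.~Davis, J.~Meier, \emph{The topology at infinity of Coxeter groups and buildings}, Comment. Math. Helv. 77 (2002) 746--766.

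\bibitem{FHT} B.~Farb, C.~Hruska, A.~Thomas, \emph{Problems on automorphism groups of nonpositively curved polyhedral complexes and their lattices}, in: Geometry, rigidity, and group actions, University of Chicago Press (2011) 515--560.

\bibitem{Gan} G.~Gandini, \emph{Bounding the homological finiteness length}, Bull. London Math. Soc. 44 (2012) 1209--1214.

\bibitem{Gre} E.~R.~Green, \emph{Graph products of groups}, PhD thesis, University of Leeds (1990).

\bibitem{HP} F.~Haglund, F.~Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. 1 (1998) 181--248.

\bibitem{JNW} K.~Jankiewicz, S.~Norin, D.~T.~Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu 20 (2021) 957--987.

\bibitem{MW} E.~Mart\'{\i}nez-Pedroza, D.~T.~Wise, \emph{Local quasiconvexity of groups acting on small cancellation complexes}, J. Pure Appl. Algebra 215 (2011) 2396--2405.

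\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer (1980).

\bibitem{Stu} U.~Stuhler, \emph{Homological properties of certain arithmetic groups in the function field case}, Invent. Math. 57 (1980) 263--281.

\bibitem{Tho} A.~Thomas, \emph{Lattices acting on right-angled buildings}, Algebr. Geom. Topol. 6 (2006) 1215--1238.

\bibitem{TW} A.~Thomas, K.~Wortman, \emph{Infinite generation of non-cocompact lattices on right-angled buildings}, Algebr. Geom. Topol. 11 (2011) 929--938.

\bibitem{Tit} J.~Tits, \emph{A local approach to buildings}, in: The geometric vein, Springer (1981) 519--547.

\end{thebibliography}
\end{document}
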